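\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\Rn}{{\mathbb R}^n}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\pq}{p(\cdot),q(\cdot)}
\newcommand{\Lpq}{{\mathcal L}^{\pq}(\Rn)}
\newcommand{\Hpq}{H^{\pq}(\Rn,A)}
\newcommand{\br}[1]{\langle #1\rangle}

\title[Short proofs for variable Hardy-Lorentz spaces]
{Short proofs of the maximal and atomic characterizations of anisotropic
Hardy-Lorentz spaces with variable exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the maximal and atomic characterizations, due to Almeida, Betancor and Rodr\'{\i}guez-Mesa, of anisotropic Hardy-Lorentz spaces with variable exponents. The proofs need no Calder\'on-Zygmund or Whitney decomposition, no density argument, and no weighted or vector-valued inequality. They also remove the hypothesis $p(0)<q(0)$ from the statement about unbounded atoms.
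\end{abstract}

\maketitle

\section{Introduction}

Two theorems lie at the base of the real variable theory of $H^p(\Rn)$. Fefferman and Stein \cite{FS} showed that the radial, nontangential and grand maximal functions define the same space. Coifman \cite{Co} and Latter \cite{Lat} showed that its elements are sums of atoms. Bownik \cite{Bow} proved both theorems for the dilations generated by an expansive matrix, and Liu, Yang and Yuan \cite{LYY} replaced $L^p$ by a Lorentz space in that setting.

Almeida, Betancor and Rodr\'{\i}guez-Mesa \cite[Theorems 1.1 and 1.3]{ABR} obtained the two characterizations for the variable exponent Lorentz spaces of Ephremidze, Kokilashvili and Samko \cite{EKS}. Since then, general theories of Hardy spaces modeled on ball quasi-Banach function spaces have been built by Sawano, Ho, Yang and Yang \cite{SHYY} and, for expansive matrices, by Wang, Yan and Yang \cite{WYY}. Their atomic theorems assume a vector-valued maximal inequality and a maximal inequality on a K\"othe dual. Rocha \cite{Ro} has recently verified the assumptions of \cite{SHYY} for the spaces of \cite{EKS}. Here we prove the two characterizations directly from the scalar Hardy-Littlewood maximal theorem.

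We first fix the definitions, which are those of \cite{ABR}. The class ${\mathbb P}_0$ consists of the bounded measurable functions $p:(0,\infty)\to(0,\infty)$ that have a positive essential infimum $p_-$, have limits $p(0)$ and $p(\infty)$, and satisfy
$$|p(t)-p(0)|\le\frac{C}{|\ln t|},\quad 0<t\le \frac12,\qquad
|p(t)-p(\infty)|\le\frac{C}{\ln(e+t)},\quad t>0.$$
Let $F^*$ denote the nonincreasing rearrangement of a measurable function $F$ on $\Rn$. For $p,q\in{\mathbb P}_0$, the space $\Lpq$ is defined by the finiteness of
$$\|F\|_{\pq}=\inf\Big\{\lambda>0:\ \int_0^\infty\Big(\frac{t^{1/p(t)}F^*(t)}{\lambda}\Big)^{q(t)}\frac{dt}{t}\le1\Big\}.$$

Let $A$ be a real $n\times n$ matrix whose eigenvalues have modulus greater than $1$, and let $b=|\det A|$. Fix an open ellipsoid $\Delta$ centered at $0$ and a number $\kappa>1$ such that $|\Delta|=1$ and $\kappa\Delta\subset A\Delta$ (\cite[Lemma 2.2]{Bow}). Put $B_k=A^k\Delta$, and let $\omega$ be the least integer with $2B_0\subset B_\omega$. A \emph{ball of scale} $k\in\Z$ is a set $Q=x+B_k$. Its measure is $b^k$, and we write $Q^{(m)}=x+B_{k+m}$ and $3Q=x+3B_k$. The quasinorm $\rho_A$ equals $b^k$ on $B_{k+1}\setminus B_k$ and vanishes at $0$.

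For $\varphi$ in the Schwartz class $S(\Rn)$, put $\varphi_k=b^{-k}\varphi(A^{-k}\cdot)$. For $N\in\N=\{0,1,\dots\}$, let $S_N$ be the set of $\varphi\in S(\Rn)$ with $(1+\rho_A)^N|D^\gamma\varphi|\le1$ whenever $|\gamma|\le N$. The radial, nontangential and grand maximal functions of $f\in S'(\Rn)$ are
$$M^0_\varphi f(x)=\sup_{k\in\Z}|f*\varphi_k(x)|,\quad
M_\varphi f(x)=\sup_{k\in\Z,\ y\in x+B_k}|f*\varphi_k(y)|,\quad
M_Nf=\sup_{\varphi\in S_N}M_\varphi f.$$

\begin{Th}\label{Th1}
Let $p,q\in{\mathbb P}_0$. There is $N_0\in\N$ such that, if $N\ge N_0$, $\varphi\in S(\Rn)$ and $\int\varphi\ne0$, then
$$\|M^0_\varphi f\|_{\pq}\le\|M_\varphi f\|_{\pq}\le C\|M_Nf\|_{\pq}\le C'\|M^0_\varphi f\|_{\pq}$$
for every $f\in S'(\Rn)$, with constants independent of $f$. In particular, if one of the three maximal functions is in $\Lpq$, then so are the other two.
\end{Th}

The space $\Hpq$ consists of the $f\in S'(\Rn)$ for which $\|f\|_{\Hpq}=\|M_Nf\|_{\pq}$ is finite, where $N\ge N_0$ is fixed.

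Let $1<r\le\infty$ and $s\in\N$. A \emph{$(\pq,r,s)$-atom} associated with a ball $Q$ is a function $a$ such that
$$\supp a\subset Q,\qquad \|a\|_r\le|Q|^{1/r}\|\chi_Q\|_{\pq}^{-1},\qquad
\int a(x)x^\gamma dx=0\quad\text{for }|\gamma|\le s.$$
To numbers $\lambda_j\ge0$ and atoms $a_j$ associated with balls $Q_j$, $j\in\N$, we attach the function
\begin{equation}\label{G}
G=\sum_{j\in\N}\lambda_j\|\chi_{Q_j}\|_{\pq}^{-1}\chi_{Q_j}.
\end{equation}

\begin{Th}\label{Th2}
Let $p,q\in{\mathbb P}_0$.
\begin{enumerate}
\item[(i)] There is $s_0\in\N$ with the following property. Let $\max\{1,p(0),p(\infty)\}<r\le\infty$. If the $a_j$ are $(\pq,r,s_0)$-atoms and $G\in\Lpq$, then $\sum_j\lambda_ja_j$ converges in $S'(\Rn)$ and in $\Hpq$, and its sum $f$ satisfies
$$\|f\|_{\Hpq}\le C\|G\|_{\pq}.$$
\item[(ii)] Let $s\in\N$ and $1<r\le\infty$. Every $f\in\Hpq$ is the sum in $S'(\Rn)$ of a series $\sum_j\lambda_ja_j$, where the $a_j$ are $(\pq,r,s)$-atoms, the $\lambda_j$ are positive unless $f=0$, and
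$$\|G\|_{\pq}\le C\|f\|_{\Hpq}.$$
\end{enumerate}
The constants do not depend on $f$, on the coefficients or on the atoms.
\end{Th}

In \cite{ABR}, part (i) with $r<\infty$ is obtained for large $r$ and under the hypothesis $p(0)<q(0)$. In the isotropic case that hypothesis can also be removed by combining \cite{Ro} with \cite{SHYY}. We do not treat the further results of \cite{ABR} on finite decompositions and singular integrals.

Our argument has three ingredients, each with antecedents.

The first is Proposition \ref{envelope}, the only place where the variable exponents are analyzed. It turns every norm inequality that we need into a weak type estimate. This replaces the K\"othe duality, extrapolation and weighted Hardy spaces used in \cite{ABR}. The device is a form of Boyd's interpolation argument \cite{Boyd}, phrased like Tao's frequency envelopes \cite{Tao}. The idea of freezing the exponents at $0$ and $\infty$ comes from \cite{DS} and \cite{EKS}.

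The second is a pointwise bound for $M_Nf$ in terms of $M_\varphi^0f$. Such bounds are known in other settings (see, for instance, Uchiyama \cite{Uc}), and we use the absorption method of Str\"omberg and Torchinsky \cite{ST} and Rychkov \cite{Ry}. The quantity to be absorbed must be known to be finite. This is usually arranged by truncating all the maximal functions, as in \cite{ABR} and \cite{Bow}, or by running the argument first with a constant that depends on $f$, as in \cite{KV}. Here the single inequality \eqref{shift} gives both the finiteness and the bound.

The third is a construction of bounded atoms by telescoping a reproducing formula. This approach goes back to Calder\'on \cite{Ca} (see also Wilson \cite{Wi}). The closest earlier work is the proof for $H^p(\Rn)$ by Dekel, Kerkyacharian, Kyriazis and Petrushev \cite{DKKP}, from which we take the identity \eqref{telescope}. They first estimate the piece of $f$ belonging to each level set. They then cut it along a Whitney cover and estimate again, by cases. We instead sort the balls into classes that are convex with respect to inclusion, like the trees of time-frequency analysis. A Vitali selection is enough to define the classes, and convexity gives the bound for an atom in one step.

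Section \ref{sec2} contains the proof of Theorem \ref{Th1}. The decomposition is constructed in Section \ref{sec3}, and Theorem \ref{Th2} is proved in Section \ref{sec4}. The letter $C$ stands for positive constants that need not be the same at each occurrence, and $X\approx Y$ means $X/C\le Y\le CX$.

\section{Maximal characterizations (proof of Theorem \ref{Th1})}\label{sec2}

Let $\|x\|$ be the norm on $\Rn$ whose open unit ball is $\Delta$, and let $\br x=1+\|x\|$. Then $\|A^{-1}x\|\le\|x\|/\kappa$ and $\br{x+y}\le\br x\br y$. Put $\|\psi\|_{(K)}=\max_{|\gamma|\le K}\sup_x\br x^K|D^\gamma\psi(x)|$. We use three basic facts from \cite[Lemmas 3.2 and 3.8, and p.~14]{Bow}.
\begin{enumerate}
\item[(F1)] Each of $1+\rho_A(x)$ and $\br x$ is at most a constant times a power of the other. Hence each seminorm $\|\cdot\|_{(K)}$ is bounded on $S_N$ for large $N$. Conversely, for each $N$ there are $C$ and $K$ such that $\psi\in C\|\psi\|_{(K)}S_N$ for all $\psi\in S(\Rn)$.
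\item[(F2)] If $\theta,\psi\in S(\Rn)$ and $\int\theta=1$, then $\psi*\theta_k\to\psi$ in $S(\Rn)$ as $k\to-\infty$. Hence $f*\theta_k\to f$ in $S'(\Rn)$ for every $f\in S'(\Rn)$.
\item[(F3)] The operator $M_{HL}g(x)=\sup_{Q\ni x}|Q|^{-1}\int_Q|g|$, where $Q$ runs over balls, is of weak type $(1,1)$ and is bounded on $L^r(\Rn)$ for $1<r\le\infty$.
\end{enumerate}
Note also that the maps $z\mapsto x+A^kz$ permute the balls, and that composition with them commutes with all our maximal operators.

From now on $p,q\in{\mathbb P}_0$ are fixed, and
$$0<\alpha<\min\{1/p(0),1/p(\infty)\},\qquad \beta=1+\max\{1/p(0),1/p(\infty)\}.$$
The choice of $\alpha$ will matter only in Section \ref{sec4}. We call $\Phi:(0,\infty)\to[0,\infty)$ an \emph{envelope} if $t^\alpha\Phi(t)$ is nonincreasing and $t^\beta\Phi(t)$ is nondecreasing.

\begin{Prop}\label{envelope}
For every $G\in\Lpq$ there is an envelope $\Phi_G\ge G^*$ such that, for every measurable $F$ and every $K>0$,
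$$F^*\le K\Phi_G\quad\Longrightarrow\quad\|F\|_{\pq}\le CK\|G\|_{\pq}.$$
Here $C$ depends only on $p$, $q$ and $\alpha$.
\end{Prop}

\begin{proof}
We may assume that $\|G\|_{\pq}=K=1$. Let $\bar p$ equal $p(0)$ on $(0,1)$ and $p(\infty)$ on $[1,\infty)$, and define $\bar q$ likewise. By hypothesis, $(p(t)-\bar p(t))\ln t$ and $(q(t)-\bar q(t))\ln t$ are bounded. Thus $w(t):=t^{1/\bar p(t)}\approx t^{1/p(t)}$ a.e., and $v=wG^*$ satisfies $\int_0^\infty v(t)^{q(t)}dt/t\le C$. Since $v(u)\ge2^{-\beta}v(t)$ for $t/2<u<t$, it follows that $v\le C_0$ for a constant $C_0$.

Put $e(t)=\min\{t,1/t\}^{q_-}$, which is integrable with respect to $dt/t$. For $0\le z\le C_0$ and a.e. $t$ we have
$$z^{q(t)}+e(t)\approx z^{\bar q(t)}+e(t).$$
Indeed, if $z\le\min\{t,1/t\}$, both powers of $z$ are at most $e(t)$. Otherwise $|\ln z|\le C+|\ln t|$, and the two powers are comparable. Moreover, $\bar q(t)=\bar q(2^it)$ unless $t$ lies between $1$ and $2^{-i}$. Therefore, for $i\in\Z$,
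\begin{equation}\label{dilate}
\int_0^\infty v(2^it)^{q(t)}\frac{dt}t\le C(1+|i|)+C\int_0^\infty v(t)^{\bar q(t)}\frac{dt}t\le C(1+|i|).
\end{equation}

Define
$$\Phi_G(t)=\sup_{u>0}\ \min\{(u/t)^\alpha,(u/t)^\beta\}\,G^*(u).$$
Split the supremum over the intervals $2^it\le u<2^{i+1}t$, and use that $w(t)\le\max\{2^{-i/p(0)},2^{-i/p(\infty)}\}w(2^it)$. By the choice of $\alpha$ and $\beta$, there is $\varepsilon>0$ with
$$w(t)\Phi_G(t)\le C\sup_{i\in\Z}2^{-\varepsilon|i|}v(2^it).$$
So $\Phi_G$ is finite. It is an envelope, being a supremum of envelopes, and $\Phi_G\ge G^*$. Bounding the supremum by a sum and applying \eqref{dilate}, we get
$$\int_0^\infty\big(t^{1/p(t)}\Phi_G(t)\big)^{q(t)}\frac{dt}t\le C\sum_{i\in\Z}2^{-\varepsilon q_-|i|}(1+|i|)\le C.$$
As $q_->0$, this gives $\|F\|_{\pq}\le C$ whenever $F^*\le\Phi_G$.
\end{proof}

Vanishing moments will always be used through the following standard estimate.

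\begin{Lem}\label{taylor}
Let $s,L\in\N$. Suppose that $\br y^{L+s+1}\eta(y)$ is integrable and that the moments of $\eta$ of order at most $s$ vanish. Then, for $\psi\in S(\Rn)$, $j\in\N$ and $x\in\Rn$,
$$|\psi*\eta_{-j}(x)|\le C\kappa^{-j(s+1)}\br x^{-L}\|\psi\|_{(L+s+1)}\int\br y^{L+s+1}|\eta(y)|\,dy.$$
\end{Lem}

\begin{proof}
In $\psi*\eta_{-j}(x)=\int\psi(x-A^{-j}y)\eta(y)\,dy$, subtract from $\psi$ its Taylor polynomial of degree $s$ at $x$. To estimate the remainder, note that $\|A^{-j}y\|\le\kappa^{-j}\|y\|$ and that $\br{x-uA^{-j}y}^{-L}\le\br x^{-L}\br y^L$ for $0\le u\le1$.
\end{proof}

\begin{Prop}\label{pointwise}
For every $0<\sigma<1$ there is $N_0\in\N$ such that, if $\varphi\in S(\Rn)$ and $\int\varphi\neq0$, then
$$M_{N_0}f(x)^\sigma\le C\,M_{HL}\big((M_\varphi^0f)^\sigma\big)(x),\qquad f\in S'(\Rn),\ x\in\Rn.$$
\end{Prop}

\begin{proof}
Replacing $f$ by $f(x+A^k\cdot)$, we see that it is enough to prove
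\begin{equation}\label{goal}
|f*\psi(y)|^\sigma\le CI,\qquad \psi\in S_{N_0},\ y\in B_0,
\end{equation}
where $I=M_{HL}((M^0_\varphi f)^\sigma)(0)$. We may assume that $I<\infty$.

Choose $\theta\in S(\Rn)$ such that $\widehat\theta=1$ near $0$ and $\supp\widehat\theta$ is compact and so small that $\widehat\varphi$ has no zero on $\supp\widehat\theta\cup\supp\widehat{\theta_1}$. Dividing by $\widehat\varphi$, we write $\theta=\zeta*\varphi$ and $\theta-\theta_1=\eta*\varphi$ with $\zeta,\eta\in S(\Rn)$. All the moments of $\eta$ vanish. Put $\eta^0=\zeta$ and $\eta^j=\eta_{-j}$ for $j\ge1$. Then $\sum_{j=0}^J\eta^j*\varphi_{-j}=\theta_{-J}$, so (F2) and a dilation give
\begin{equation}\label{repr}
\psi_{-i}=\sum_{j\ge0}(\psi*\eta^j)_{-i}*\varphi_{-i-j}\quad\text{in }S(\Rn),\qquad \psi\in S(\Rn),\ i\in\N.
\end{equation}
Apply Lemma \ref{taylor} with $\kappa^{s+1}\ge b^L$, and then (F1). This yields an increasing sequence of integers $N(L)$, independent of $\varphi$, such that $\|\cdot\|_{(L)}$ is bounded on $S_{N(L)}$ and $|\psi*\eta^j(z)|\le C_Lb^{-jL}\br z^{-L}$ for $\psi\in S_{N(L)}$ and $j\in\N$. Since $\br{A^i(y-z)}\ge\br{y-z}\ge\br z/\br y$, it follows that
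\begin{equation}\label{kernel}
|(\psi*\eta^j)_{-i}(y-z)|\le C_L\,b^{i-jL}\br y^L\br z^{-L},\qquad\psi\in S_{N(L)}.
\end{equation}

Put $W(i,y)=b^i\br y$ and
$$T_L=\sup\big\{W(i,y)^{-L}|f*\psi_{-i}(y)|:\ i\in\N,\ y\in\Rn,\ \psi\in S_{N(L)}\big\}.$$
Clearly $T_{L+1}\le T_L$. Since $f$ is tempered, for some $K$ we have
$$|f*\psi_{-i}(y)|\le C_f\|\psi_{-i}(y-\cdot)\|_{(K)}\le C_f(b\|A\|^K)^i\br y^K\|\psi\|_{(K)},$$
so $T_L<\infty$ for all large $L$. By \eqref{repr} and \eqref{kernel}, with $m=i+j$,
$$T_L\le C_L\sum_{m\ge0}\int W(m,z)^{1-L}|f*\varphi_{-m}(z)|\,dz.$$
Suppose that $T_{L+1}<\infty$. As $\varphi$ is a multiple of an element of $S_{N(L+1)}$,
$$|f*\varphi_{-m}(z)|\le C_L\big(T_{L+1}W(m,z)^{L+1}\big)^{1-\sigma}M_\varphi^0f(z)^\sigma.$$
Hence, with $\delta=\sigma(L+1)-2$,
$$T_L\le C_LT_{L+1}^{1-\sigma}\sum_{m\ge0}b^{-m\delta}\int\br z^{-\delta}M^0_\varphi f(z)^\sigma dz.$$
Fix $L_0$, independent of $f$ and $\varphi$, such that $\kappa^\delta>b$ for $L\ge L_0$. We have $\br z\ge\kappa^k$ outside $B_k$ for $k\ge0$, so the last integral is at most $C_L\sum_{k\ge0}\kappa^{-k\delta}b^kI$. We have proved that
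\begin{equation}\label{shift}
T_L\le C_L\,T_{L+1}^{1-\sigma}\,I\qquad\text{if }L\ge L_0\text{ and }T_{L+1}<\infty,
\end{equation}
where $C_L$ does not depend on $f$. By descending induction, $T_L<\infty$ for all $L\ge L_0$. Now \eqref{shift} gives $T_{L_0}\le CT_{L_0}^{1-\sigma}I$, so $T_{L_0}^\sigma\le CI$. Since $W(0,y)\le2$ on $B_0$, \eqref{goal} holds with $N_0=N(L_0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th1}]
By (F1), $M^0_\varphi f\le M_\varphi f\le CM_Nf$ for every $N$. For the remaining inequality, apply Proposition \ref{pointwise} with $\sigma=1/(2\beta)$. Suppose that $G=M_\varphi^0f\in\Lpq$, and put $g=G^\sigma$. From $g\le g^*(t)+(g-g^*(t))_+$ and the weak type $(1,1)$ inequality we get
$$(M_{HL}g)^*(t)\le\frac Ct\int_0^tg^*(u)\,du\le\frac Ct\int_0^t(t/u)^{1/2}\Phi_G(t)^\sigma du=C\Phi_G(t)^\sigma.$$
Thus $(M_Nf)^*\le(M_{N_0}f)^*\le C\Phi_G$ for $N\ge N_0$, and Proposition \ref{envelope} finishes the proof.
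\end{proof}

\section{A decomposition by convex classes of balls}\label{sec3}

The following construction applies directly to a distribution and involves no norm.

\begin{Prop}\label{decomp}
Let $N,s\in\N$ with $\kappa^{s+1}>b^\beta$, and put $d=2\omega$. Let $f\in S'(\Rn)$, $f\ne0$, and suppose that $(M_Nf)^*\le\Phi$ for some envelope $\Phi$. Then there are balls $Q_\nu$, numbers $c_\nu>0$ and functions $h_\nu$, $\nu\in\N$, such that
\begin{enumerate}
\item[(a)] $f=\sum_\nu h_\nu$ in $S'(\Rn)$;
\item[(b)] $\supp h_\nu\subset Q_\nu^{(d)}$, $\|h_\nu\|_\infty\le C_1c_\nu$, and the moments of $h_\nu$ of order at most $s$ vanish;
\item[(c)] $\sum_\nu c_\nu\chi_{Q_\nu}\le2M_Nf$.
\end{enumerate}
The constant $C_1$ does not depend on $f$ or $\Phi$.
\end{Prop}

\begin{proof}
\emph{The reproducing formula.} Take $\phi\in C_c^\infty(\frac12B_0)$ with $\int P\phi=P(0)$ for all polynomials $P$ of degree at most $s$. For instance, fix a nonzero $\xi\ge0$ in $C_c^\infty(\frac12B_0)$, and let $\phi=P_0\xi$, where $P_0$ represents the functional $P\mapsto P(0)$ in the inner product $\int P_1P_2\,\xi$ on real polynomials of degree at most $s$. Put
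$$\psi=\phi_{-d}-\phi,\qquad\widetilde\psi=\phi_{-d}+\phi,\qquad\theta=\phi*\phi.$$
Then $\supp\psi\subset\frac12B_0$, the moments of $\psi$ of order at most $s$ vanish, and
\begin{equation}\label{telescope}
\widetilde\psi_k*\psi_k=\theta_{k-d}-\theta_k.
\end{equation}
In the rest of the proof all scales $k$ belong to $d\Z$. For a ball $Q$, let $\mu(Q)=\inf_QM_Nf$. By (F1) and the definition of $M_N$,
\begin{equation}\label{local}
|f*\widetilde\psi_k(y)|+|f*\theta_k(y)|+|f*\theta_{k-d}(y)|\le C\mu(y+B_k).
\end{equation}
Moreover, $\mu(y+B_k)\le\Phi(b^k/2)$, which is $O(b^{-k\alpha})$ for $k\ge0$ and $O(b^{-k\beta})$ for $k\le0$. In particular, $f*\theta_k\to0$ uniformly as $k\to+\infty$. So \eqref{telescope} and (F2) give
\begin{equation}\label{calderon}
\br{f,g}=\sum_{k\in d\Z}\int f*\widetilde\psi_k(y)\Big(\int\psi_k(x-y)g(x)\,dx\Big)dy,\qquad g\in S(\Rn).
\end{equation}
As a function of $y$, the inner integral has $L^1$ norm $O(1)$ for $k\ge0$, and $O(\kappa^{k(s+1)})$ for $k\le0$ by Lemma \ref{taylor}. Since $\kappa^{s+1}>b^\beta$, the right side of \eqref{calderon} converges absolutely in $(k,y)$.

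\smallskip
\emph{The classes.} For $j\in\Z$, the set $\Omega_j=\{M_Nf>2^j\}$ has finite measure, because $\Phi(t)\to0$ as $t\to\infty$. Hence the scales of the balls contained in $\Omega_j$ are bounded above. Going down from the largest scale, select at each scale a maximal family of balls in $\Omega_j$ that are disjoint from each other and from those already selected. List the selected balls as $Q_{j,0},Q_{j,1},\dots$; the list may be finite or empty. Every ball $Q\subset\Omega_j$ meets some $Q_{j,i}$ of at least its own scale, and then $Q\subset3Q_{j,i}$. By disjointness,
\begin{equation}\label{packing}
\sum_{j,i}2^j\chi_{Q_{j,i}}\le\sum_j2^j\chi_{\Omega_j}\le2M_Nf.
\end{equation}

Let ${\mathcal R}_{j,i}$ be the class of the balls $Q$ such that
$$2^j<\mu(Q)\le2^{j+1},\qquad Q\subset3Q_{j,i},\qquad Q\not\subset3Q_{j,l}\ \text{ for }l<i.$$
These classes partition the balls with $\mu(Q)>0$. By \eqref{local}, the other balls $y+B_k$ contribute nothing to \eqref{calderon}. The conditions are Borel conditions on the center of $Q$, since $\{y:\mu(y+B_k)<c\}$ and $\{y:y+B_k\not\subset3Q_{j,l}\}$ are open. Each inequality or inclusion condition above passes either to all smaller balls or to all larger balls. So each class is \emph{convex}:
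\begin{equation}\label{convex}
Q'\subset Q\subset Q''\ \text{ and }\ Q',Q''\in{\mathcal R}_{j,i}\quad\Longrightarrow\quad Q\in{\mathcal R}_{j,i}.
\end{equation}

\smallskip
\emph{The atoms.} Fix ${\mathcal R}={\mathcal R}_{j,i}$. For $K\in\N$, consider the finite sum
$$h^K(x)=\sum_{k\in d\Z,\ k\ge-K}\ \int_{\{y:\ y+B_k\in{\mathcal R}\}}f*\widetilde\psi_k(y)\,\psi_k(x-y)\,dy.$$
It vanishes outside $3Q_{j,i}$, and its moments of order at most $s$ are zero. We claim that $|h^K|\le C_12^j$.

Fix $x$, and say that a ball $y+B_k$ \emph{sees} $x$ if $x\in y+\frac12B_k$. Only such balls contribute to $h^K(x)$. If $y+B_k$ and $y'+B_{k'}$ both see $x$ and $k<k'$, then $4B_k\subset B_{k'}$, and hence
\begin{equation}\label{nested}
y+B_k\subset x+\tfrac32B_k\subset x+\tfrac12B_{k'}\subset y'+B_{k'}.
\end{equation}
Let $k_1$ and $k_2$ be the least and the greatest scales $k\ge-K$ at which some ball of $\mathcal R$ sees $x$; if there is no such scale, $h^K(x)=0$. By \eqref{local}, the terms with $k=k_1$ and $k=k_2$ are at most $C2^j\|\psi\|_1$ in absolute value. If $k_1<k<k_2$, then \eqref{convex} and \eqref{nested} show that every ball of scale $k$ that sees $x$ is in $\mathcal R$. So the corresponding term equals $f*\widetilde\psi_k*\psi_k(x)$. By \eqref{telescope}, these intermediate terms, if there are any, add up to
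$$f*\theta_{k_1}(x)-f*\theta_{k_2-d}(x).$$
In that case $x+B_{k_1+d}$ and $x+B_{k_2-d}$ are in $\mathcal R$, so \eqref{local} bounds this difference by $C2^j$. The claim is proved.

Let $h_{j,i}$ be the weak$^*$ limit in $L^\infty(\Rn)$ of a subsequence of $(h^K)$. The closure of $3Q_{j,i}$ lies in $Q_{j,i}^{(d)}$, so $h_{j,i}$ satisfies (b) with $c_{j,i}=2^j$. For $g\in S(\Rn)$, $\int h_{j,i}\,g$ is the part of \eqref{calderon} in which $y+B_k\in{\mathcal R}_{j,i}$. Absolute convergence now gives (a) for any enumeration of the pairs $(j,i)$, and \eqref{packing} is (c). There are infinitely many pairs: since $f\ne0$, some ball has $\mu(Q)>0$, and it lies in $\Omega_j$ for all sufficiently negative $j$.
\end{proof}

\section{Atomic characterization (proof of Theorem \ref{Th2})}\label{sec4}

One lemma serves for both parts of the theorem, and for bounded and unbounded atoms alike. The duality step in its proof is classical (see \cite{ST}).

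\begin{Lem}\label{blocks}
Let $1<r\le\infty$, and assume that $\alpha>1/r$. Let $G=\sum_jc_j\chi_{Q_j}$, where $c_j\ge0$ and the $Q_j$ are balls, and let $\Phi\ge G^*$ be an envelope. Let $m\in\N$, and suppose that each function $u_j\ge0$ vanishes outside $Q_j^{(m)}$ and satisfies $\|u_j\|_r\le|Q_j^{(m)}|^{1/r}$. Then
$$\Big(\sum_jc_ju_j\Big)^*\le Cb^{m(1+\beta)}\Phi,$$
where $C$ depends only on $A$, $r$, $\alpha$ and $\beta$.
\end{Lem}

\begin{proof}
Choose $\tau$ with $\max\{1,1/\alpha\}<\tau<r$; primes will denote conjugate exponents. Fix $t>0$ and put $E=\{G>\Phi(t)\}$, so that $|E|\le t$. Write $\sum_jc_ju_j=U+V$, where $U$ collects the indices with $|Q_j\cap E|>|Q_j|/2$.

For these indices, $M_{HL}\chi_E>b^{-m}/2$ on $Q_j^{(m)}$. So, by (F3), $U$ vanishes outside a set of measure at most $Cb^mt$.

For the other indices, let $0\le h\in L^{\tau'}(\Rn)$ and $H=(M_{HL}(h^{r'}))^{1/r'}$. H\"older's inequality gives
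$$\int u_jh\le|Q_j^{(m)}|\inf_{Q_j}H\le2b^m\int_{Q_j\setminus E}H.$$
Summing, and using (F3) with $\tau'/r'>1$, we obtain
$$\int Vh\le2b^m\int_{E^c}GH\le Cb^m\|G\chi_{E^c}\|_\tau\|h\|_{\tau'}.$$
Now $(G\chi_{E^c})^*(u)\le\Phi(t)\min\{1,(t/u)^\alpha\}$ and $\alpha\tau>1$. Hence $\|G\chi_{E^c}\|_\tau\le Ct^{1/\tau}\Phi(t)$, and $V^*(t)\le t^{-1/\tau}\|V\|_\tau\le Cb^m\Phi(t)$.

Consequently, for some constant $C_2\ge1$ and all $t>0$,
$$(U+V)^*(C_2b^mt)\le Cb^m\Phi(t)\le Cb^m(C_2b^m)^\beta\Phi(C_2b^mt),$$
which proves the lemma.
\end{proof}

Let $s_0$ be the least integer such that $\kappa^{s_0+1}>(2b)^\beta$.

\subsection{Proof of Theorem \ref{Th2}, (i)}

The assumption on $r$ allows us to take $\alpha>1/r$. Fix $\varphi\in C_c^\infty(B_0)$ with $\int\varphi=1$.

Suppose first that $a$ is supported in $B_0$, that $\|a\|_r\le1$, and that its moments of order at most $s_0$ vanish. Then $a*\varphi_k$ vanishes outside $B_0+B_k\subset B_{\max\{k,0\}+\omega}$. For $k\le0$ we have $|a*\varphi_k|\le CM_{HL}a$. For $k\ge1$, Lemma \ref{taylor} gives
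$$|a*\varphi_k|=|(\varphi*a_{-k})_k|\le C(b\kappa^{s_0+1})^{-k}.$$
Put $u_0=c\chi_{B_\omega}M_{HL}a$, and $u_k=\chi_{B_{k+\omega}}$ for $k\ge1$. By (F3), if $c>0$ is a small constant, then $\|u_k\|_r\le|B_{k+\omega}|^{1/r}$ for all $k\ge0$. We have shown that
\begin{equation}\label{atom}
M_\varphi^0a\le C\sum_{k\ge0}(b\kappa^{s_0+1})^{-k}u_k.
\end{equation}

Now let $\lambda_j$, $a_j$, $Q_j$ and $G$ be as in the theorem. Put $c_j=\lambda_j\|\chi_{Q_j}\|_{\pq}^{-1}$ and write $Q_j=x_j+B_{\ell_j}$. Apply \eqref{atom} to $\|\chi_{Q_j}\|_{\pq}\,a_j(x_j+A^{\ell_j}\cdot)$ and change variables back. This gives
$$F:=\sum_j\lambda_jM^0_\varphi a_j\le C\sum_{k\ge0}(b\kappa^{s_0+1})^{-k}F_k,\qquad F_k=\sum_jc_ju_{j,k},$$
where the $u_{j,k}$ satisfy the hypotheses of Lemma \ref{blocks} with $m=k+\omega$. The union of the sets $\{F_k>F_k^*(2^{-k-1}t)\}$, $k\ge0$, has measure at most $t$. Therefore
$$F^*(t)\le C\sum_{k\ge0}(b\kappa^{s_0+1})^{-k}F_k^*(2^{-k-1}t)
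\le C\sum_{k\ge0}\Big(\frac{(2b)^\beta}{\kappa^{s_0+1}}\Big)^k\Phi_G(t)\le C\Phi_G(t),$$
and $\|F\|_{\pq}\le C\|G\|_{\pq}$ by Proposition \ref{envelope}.

It remains to sum the series. By (F1) and Theorem \ref{Th1}, there is $K$ such that, for $h\in S'(\Rn)$ and $g\in S(\Rn)$,
$$|\br{h,g}|\le C\|g\|_{(K)}\inf_{B_0}M_Nh\le C\|g\|_{(K)}\|M^0_\varphi h\|_{\pq}.$$
Take $h=\sum_{j\le J}\epsilon_j\lambda_ja_j$, with $|\epsilon_j|=1$ chosen so that $\epsilon_j\br{a_j,g}\ge0$. Then $M^0_\varphi h\le F$, and letting $J\to\infty$ we get
$$\sum_j\lambda_j|\br{a_j,g}|\le C\|g\|_{(K)}\|G\|_{\pq}.$$
So $f=\sum_j\lambda_ja_j$ converges in $S'(\Rn)$. Hence $M^0_\varphi f\le F$, and Theorem \ref{Th1} gives $\|f\|_{\Hpq}\le C\|G\|_{\pq}$.

Finally, the tails $G_J$ of the series \eqref{G} decrease to $0$ a.e., and the sets $\{G>\lambda\}$, $\lambda>0$, have finite measure. Thus $G_J^*$ decreases to $0$, and $\|G_J\|_{\pq}\to0$ by dominated convergence. The estimate just proved, applied to the tails, gives convergence in $\Hpq$. \qed

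\subsection{Proof of Theorem \ref{Th2}, (ii)}

A $(\pq,\infty,s)$-atom remains an atom when the last two parameters are lowered. So we may assume that $r=\infty$ and $s\ge s_0$, and also that $f\ne0$. Apply Proposition \ref{decomp} with $\Phi=\Phi_{M_Nf}$, and put
$$\lambda_\nu=C_1c_\nu\|\chi_{Q_\nu^{(d)}}\|_{\pq},\qquad a_\nu=h_\nu/\lambda_\nu.$$
By (b), $a_\nu$ is a $(\pq,\infty,s)$-atom associated with $Q_\nu^{(d)}$. By (a), $f=\sum_\nu\lambda_\nu a_\nu$ in $S'(\Rn)$. The function \eqref{G} of this decomposition is $G=C_1\sum_\nu c_\nu\chi_{Q_\nu^{(d)}}$. By (c), $(\sum_\nu c_\nu\chi_{Q_\nu})^*\le2\Phi$. So Lemma \ref{blocks}, with $r=\infty$, $m=d$ and $u_\nu=\chi_{Q_\nu^{(d)}}$, gives $G^*\le C\Phi$. By Proposition \ref{envelope},
$$\|G\|_{\pq}\le C\|M_Nf\|_{\pq}=C\|f\|_{\Hpq},$$
and the proof is complete. \qed

\begin{Rem}
The parameters $N_0$ and $s_0$ obtained above depend only on the dilation structure and on $p(0)$ and $p(\infty)$. In particular, they do not depend on $q$. We have not tried to make them as small as possible.
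\end{Rem}

\begin{thebibliography}{99}

\bibitem{ABR} V. Almeida, J. J. Betancor and L. Rodr\'{\i}guez-Mesa, \emph{Anisotropic Hardy-Lorentz spaces with variable exponents}, Canad. J. Math. 69 (2017), 1219--1273. Theorem numbers refer to the arXiv version.

\bibitem{Bow} M. Bownik, \emph{Anisotropic Hardy spaces and wavelets}, Mem. Amer. Math. Soc. 164 (2003), no. 781.

\bibitem{Boyd} D. W. Boyd, \emph{Indices of function spaces and their relationship to interpolation}, Canad. J. Math. 21 (1969), 1245--1254.

\bibitem{Ca} A. P. Calder\'on, \emph{An atomic decomposition of distributions in parabolic $H^p$ spaces}, Adv. Math. 25 (1977), 216--225.

\bibitem{Co} R. R. Coifman, \emph{A real variable characterization of $H^p$}, Studia Math. 51 (1974), 269--274.

\bibitem{DKKP} S. Dekel, G. Kerkyacharian, G. Kyriazis and P. Petrushev, \emph{A new proof of the atomic decomposition of Hardy spaces}, arXiv:1409.0419.

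\bibitem{DS} L. Diening and S. Samko, \emph{Hardy inequality in variable exponent Lebesgue spaces}, Fract. Calc. Appl. Anal. 10 (2007), 1--18.

\bibitem{EKS} L. Ephremidze, V. Kokilashvili and S. Samko, \emph{Fractional, maximal and singular operators in variable exponent Lorentz spaces}, Fract. Calc. Appl. Anal. 11 (2008), 407--420.

\bibitem{FS} C. Fefferman and E. M. Stein, \emph{$H^p$ spaces of several variables}, Acta Math. 129 (1972), 137--193.

\bibitem{KV} H. Kempka and J. Vyb\'{\i}ral, \emph{Spaces of variable smoothness and integrability: characterizations by local means and ball means of differences}, arXiv:1103.5357.

\bibitem{Lat} R. H. Latter, \emph{A characterization of $H^p({\mathbb R}^n)$ in terms of atoms}, Studia Math. 62 (1978), 93--101.

\bibitem{LYY} J. Liu, D. Yang and W. Yuan, \emph{Anisotropic Hardy-Lorentz spaces and their applications}, Sci. China Math. 59 (2016), 1669--1720.

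\bibitem{Ro} P. Rocha, \emph{A note on variable (Hardy-)Lorentz spaces}, arXiv:2607.10423.

\bibitem{Ry} V. S. Rychkov, \emph{On a theorem of Bui, Paluszy\'nski, and Taibleson}, Proc. Steklov Inst. Math. 227 (1999), 280--292.

\bibitem{SHYY} Y. Sawano, K.-P. Ho, D. Yang and S. Yang, \emph{Hardy spaces for ball quasi-Banach function spaces}, Dissertationes Math. 525 (2017), 1--102.

\bibitem{ST} J.-O. Str\"omberg and A. Torchinsky, \emph{Weighted Hardy spaces}, Lecture Notes in Math. 1381, Springer, Berlin, 1989.

\bibitem{Tao} T. Tao, \emph{Global regularity of wave maps I. Small critical Sobolev norm in high dimension}, Internat. Math. Res. Notices 2001, no. 6, 299--328.

\bibitem{Uc} A. Uchiyama, \emph{A maximal function characterization of $H^p$ on the space of homogeneous type}, Trans. Amer. Math. Soc. 262 (1980), 579--592.

\bibitem{WYY} Z. Wang, X. Yan and D. Yang, \emph{Anisotropic Hardy spaces associated with ball quasi-Banach function spaces and their applications}, Kyoto J. Math. 64 (2024), 565--634.

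\bibitem{Wi} J. M. Wilson, \emph{On the atomic decomposition for Hardy spaces}, Pacific J. Math. 116 (1985), 201--207.

\end{thebibliography}

\end{document}
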